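# Giné–Latała–Zinn inequalities for V-statistics of strongly mixing sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the moment inequalities of Giné, Latała and Zinn and of Adamczak for degenerate U-statistics to geometrically strongly mixing sequences. The kernels may have any order and may depend on the indices. The Gaussian chaos terms carry no logarithmic factor, and the regularity of the kernel enters only through the logarithm of a tensor norm. Hölder kernels, kernels with shrinking bandwidth and common discontinuous kernels are thereby covered. The method also gives a Hanson–Wright inequality for strongly mixing sequences. Finally, we determine how much continuity strong mixing requires. A degenerate kernel of order $m$ with modulus of continuity $|\log t|^{-s}$ obeys an exponential inequality at scale $n^{m/2}$ if $s>m/2$. If $s<m/2$, even tightness at that scale can fail.

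**Keywords:** degenerate V-statistics, strong mixing, Giné–Latała–Zinn inequality, Hanson–Wright inequality, three-circles theorem

## 1 Introduction

Let $\{X_i\}_{i\in\mathbb Z}$ be a stationary sequence with marginal law $P$ on a Polish space $\mathcal X$. Given an array $f=(f_{\mathbf i})$ of bounded measurable kernels, we study the tails of
$$V(f):=\sum_{i_1,\dots,i_m=1}^n f_{i_1,\dots,i_m}(X_{i_1},\dots,X_{i_m}).\tag{1}$$
This includes V-statistics, U-statistics, their weighted versions and quadratic forms.

For independent data, Hoeffding (1963) and Arcones and Giné (1993) gave exponential bounds in terms of the supremum and the variance of the kernel. Giné, Latała and Zinn (2000) for $m=2$, and Adamczak (2006) for every $m$, obtained finer bounds that reproduce the tails of the corresponding Gaussian chaos. These finer bounds are the ones needed when the kernel changes with $n$, as it does in nonparametric testing.

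Much less is known under dependence. Borisov and Volodko (2015) and Han (2018) proved Hoeffding-type bounds under uniform mixing. Shen, Han and Witten (2019, 2020) reached geometric strong mixing by expanding the kernel in bounded product functions. Their bounds are proportional to the $\ell_1$ norm of the expansion, typically $\|\widehat f\|_{L_1}$, and do not improve when the kernel is localized. The closest result of Giné–Latała–Zinn type is that of Duchemin, De Castro and Lacour (2023). It treats order two and uniformly ergodic Markov chains with a dominated transition kernel, has a factor $\log n$ on every term, and has no operator norm term. Giraudo (2026) bounds second moments of every order under absolute regularity and raises the question of passing to strong mixing.

We prove Adamczak's inequality under geometric strong mixing, and we locate the threshold of continuity below which the usual rate fails. Section 2 states these two theorems, and Section 3 gives consequences and examples. Theorem 1 is proved in Section 4, and the remaining results in Section 5.

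Throughout, $n\ge3$ and $[n]:=\{1,\dots,n\}$. We write $\|Z\|_p$ for the $L_p$ norm of a random variable, $\|g\|_\infty$ for the supremum of $|g|$, and $\|x\|$ for the Euclidean norm. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $m$ and on $\gamma_1,\gamma_2$ in (2).

## 2 Main results

Let $\alpha(k)$ and $\beta(k)$ be the strong mixing and absolute regularity coefficients between $\sigma(X_i,i\le0)$ and $\sigma(X_i,i\ge k)$. We always assume
$$\alpha(k)\le\gamma_1e^{-\gamma_2k}\qquad(k\ge1).\tag{2}$$
We speak of the *$\beta$-mixing case* when $\beta(k)$ satisfies the same bound. Put $C_0:=2^{m+10}/\gamma_2$.

A kernel is *canonical* if its $P$-integral in any one argument vanishes for all values of the other arguments. The canonical part of a kernel $g$ is $g^\circ(x):=\int g\,d\bigotimes_k(\delta_{x_k}-P)$. The Hoeffding decomposition reduces (1) to canonical arrays. An array is *$T$-separated* if $f_{\mathbf i}=0$ whenever $|i_k-i_l|<T$ for some $k\neq l$.

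**Complexity.** Let $\|g\|_\pi$ be the infimum of the total variation of $\nu$ over all representations
$$g(x_1,\dots,x_m)=\int e_1(x_1,\omega)\cdots e_m(x_m,\omega)\,\nu(d\omega),\qquad |e_k|\le1,$$
with $e_k$ jointly measurable. This norm is submultiplicative. We also use it for functions on $[n]^m$. Fix $b\ge\max_{\mathbf i}\|f_{\mathbf i}\|_\infty$. We say that $f$ has *complexity at most $L$*, where $L\ge\log n$, if some array $g$ satisfies
$$\sum_{\mathbf i}\|f_{\mathbf i}-g_{\mathbf i}\|_\infty\le b,\qquad\sum_{\mathbf i}\|g_{\mathbf i}\|_\pi\le be^{L}.\tag{3}$$
In all the examples of Section 3, $L=O(\log n)$.

**Norms.** A finite measure $\lambda\ge P$ is *$T$-admissible* if
$$\operatorname{Var}\Big(\sum_{i\in D}g_i(X_i)\Big)\le\sum_{i\in D}\int g_i^2\,d\lambda\tag{4}$$
for all bounded $g_i$ and all intervals $D$ of at most $T$ integers. The measure $TP$ is always admissible. So is $(1+2\sum_k\rho_k)P$ when the maximal correlations $\rho_k$ of the pairs $(X_0,X_k)$ are summable.

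Let $H:=\bigoplus_{i=1}^nL_2(\lambda)$, and let $I\subset[m]$ be nonempty. Fixing $(i_k,x_k)$ for $k\notin I$ turns $f$ into an element $F$ of $H^{\otimes I}$. For a partition $\mathcal J$ of $I$, put
$$\|f\|_{I,\mathcal J}:=\sup_{(i_k,x_k)_{k\notin I}}\ \sup\Big\{\Big\langle F,\bigotimes_{D\in\mathcal J}\varphi_D\Big\rangle:\ \varphi_D\in H^{\otimes D},\ \|\varphi_D\|\le1\Big\}.$$
For $I=\emptyset$, take $\mathcal J=\emptyset$ and $\|f\|_{\emptyset,\emptyset}:=b$. When $\lambda=P$, these are Adamczak's norms.

**Theorem 1.** *Let $f$ be a canonical array of complexity at most $L$. Let $T\ge C_0L\log n$ be an integer and let $\lambda$ be $T$-admissible. Then, for every $p\ge2$,*
$$\|V(f)\|_p\le C\sum_{I\subset[m]}\ \sum_{\mathcal J}p^{|\mathcal J|/2}\,\tau_{m-|I|}\,\|f\|_{I,\mathcal J},\qquad \tau_r:=(pT)^r+(nT)^{r/2}\mathbf 1\{r\ge2\},\tag{5}$$
*where $\mathcal J$ ranges over the partitions of $I$. Moreover:*

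1. *If $f$ is $T$-separated, one may take $\tau_r=(pT)^r$.*
2. *There is always a $T$-admissible $\lambda$ of total mass at most $C$.*
3. *In the $\beta$-mixing case, no complexity condition is needed, and $T\ge C_0\log n$ suffices.*

By Markov's inequality, $|V(f)|$ exceeds $e$ times the right side of (5) with probability at most $e^{-p}$. For $p\ge\log n$, a union bound gives (5) also for the maximum over sample sizes $k\le n$.

For independent data and distinct indices, Adamczak's inequality is (5) with $\lambda=P$ and $\tau_r=p^r$. The terms with $I=[m]$ are the Gaussian chaos terms, and they contain neither $T$ nor $L$. The summand $(nT)^{r/2}$ accounts for tuples near the diagonal. Choosing $\lambda$ as in part 2 gives
$$\|V(f)\|_p\le Cb\,(\sqrt{np}+pT)^m$$
if $f$ is $T$-separated or $p\ge T$. When $L\asymp\log n$, this has the shape of the bound of Shen, Han and Witten (2020), with the supremum of the kernel in place of $\|\widehat f\|_{L_1}$.

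Under strong mixing, some regularity is unavoidable, and the next theorem says how much. For a single kernel $f$, write $V_n(f)$ for (1) with all $f_{\mathbf i}=f$. For $\mathcal X\subset[0,1]^d$, consider the condition
$$|f|\le1,\qquad|f(x)-f(x')|\le\big\{\log(e+1/\|x-x'\|)\big\}^{-s}\quad(x,x'\in\mathcal X^m).\tag{6}$$

**Theorem 2.** *(a) Let $f$ be canonical and satisfy (6) with $s>m/2$, $s\ne m$. Then, for all $p\ge2$,*
$$n^{-m}\|V_n(f)\|_p\le C\Big\{\Big(\frac pn\Big)^{m/2}+\Big(\frac{p\log n}n\Big)^{\min(s,m)}\Big\},$$
*where $C$ also depends on $d$ and $s$.*

*(b) Let $m\ge2$ and $0<s<m/2$. There are a compact set $\mathcal X\subset[0,1]$, a stationary sequence in $\mathcal X$ with $\alpha(k)\le24e^{-k}$, and a symmetric canonical kernel satisfying (6), such that $n^{-m/2}V_n(f)$ is not tight.*

In (a), the first term is the Arcones–Giné bound for independent data. It dominates for all $p$ up to $n$ divided by a power of $\log n$. The example behind (b) also shows that $T$ in Theorem 1 must grow at least linearly in $L$. We do not know whether the product $L\log n$ is necessary, and we leave the endpoint $s=m/2$ open.

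We now outline the proof of Theorem 1. First, $V(f)$ is written as an average of sums over Cantor-like sets of indices. Such sets were used for partial sums by Merlevède, Peligrad and Rio (2009). Averaging over sub-sums goes back to Hoeffding (1963); see also Janson (2004). On each set, the law of the data is a sum of signed product measures, in the manner of a cluster expansion. In each term, most short blocks are independent and a few stretches are exceptional.

Under absolute regularity, the exceptional factors have small total variation. Under strong mixing, they are small only against product functions, and $V(f)^p$ is far from being a product. The main new step is to multiply the exceptional observations' contributions by a complex number $z$. For tiny $|z|$, strong mixing applies. For $|z|=e$, a trivial bound costs only a constant. Hadamard's three-circles theorem then shows that, at $z=1$, the sequence behaves as if it were absolutely regular with coefficients $\alpha(k)^{1/(L+1)}$.

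## 3 Examples and extensions

For $m=2$, the tuples near the diagonal can be treated more precisely. Write $\|f\|_{\rm HS}$ and $\|f\|_{\rm op}$ for the Hilbert–Schmidt and operator norms of $f\in H\otimes H$. Let $\|f\|_{\rm row}$ be the larger of $\sup_{i,x}(\sum_j\int f_{ij}(x,\cdot)^2d\lambda)^{1/2}$ and the same quantity for the transposed array. Put
$$v^2:=\sum_{|i-j|<2T}\ \sum_{|k-l|<2T}\big|\operatorname{Cov}\{f_{ij}(X_i,X_j),f_{kl}(X_k,X_l)\}\big|.$$

**Corollary 1** (Giné–Latała–Zinn inequality). *Under the assumptions of Theorem 1 with $m=2$, for all $p\ge2$,*
$$\|V(f)-\mathbb EV(f)\|_p\le C\big\{\sqrt p\,(\|f\|_{\rm HS}+v)+p\|f\|_{\rm op}+p^{3/2}T\|f\|_{\rm row}+(p^2T^2+pT^3)b\big\}.$$
*Moreover, $v^2\le CT^2\sum_{|i-j|<2T}\operatorname{Var}f_{ij}(X_i,X_j)+Cb^2$.*

The next corollary concerns quadratic forms. The Hanson–Wright inequality is known under independence (Rudelson and Vershynin, 2013) and under convex concentration (Adamczak, 2015). Under strong mixing, Yaskov (2015) bounded the variance.

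**Corollary 2** (Hanson–Wright inequality). *Suppose that $X_i\in[-1,1]$ and $\mathbb EX_i=0$, and put $X=(X_1,\dots,X_n)^\top$. For every $n\times n$ matrix $A$ and every $x>0$,*
$$\mathbb P\big(|X^\top AX-\mathbb EX^\top AX|\ge x\big)\le C\exp\Big(-c\min\Big\{\frac{x^2}{\|A\|_{\rm HS}^2},\frac{x}{(\log n)^4\|A\|_{\rm op}}\Big\}\Big).$$

The following kernels are covered. Passing to the canonical part multiplies $b$ and both sums in (3) by at most $2^m$.

1. *Kernels with integrable Fourier transform.* For any $P$ on $\mathbb R^d$, Fourier inversion gives $\|f\|_\pi\le2^{m-1}\|\widehat f\|_{L_1}$. Hence one may take $L=m\log n+\log(2^{m-1}\|\widehat f\|_{L_1}/b)$.

2. *Hölder kernels.* Suppose that $\mathcal X\subset[0,1]^d$ and $|f_{\mathbf i}(x)-f_{\mathbf i}(x')|\le bR\|x-x'\|^\eta$, with $R\ge1$ and $\eta>0$. Step functions on a grid give $L\le C(m,d,\eta)\log(nR)$.

3. *Shrinking bandwidth.* Let $P$ have a bounded density on $[0,1]^d$, and let the pairs $(X_0,X_k)$, $k\ge1$, have uniformly bounded densities with respect to $P\otimes P$. Interpolating between the $L_1$ and $L_\infty$ covariance bounds gives $\rho_k=O(\alpha(k)^{1/2})$, so a constant multiple of $P$ is admissible. Let $U$ be the sum over $i\ne j$ of the canonical part of $\kappa((x-y)/h)$, where $\kappa$ is Lipschitz with compact support and $1/n\le h\le1$. With $T\asymp(\log n)^2$, Corollary 1 gives
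$$\|U-\mathbb EU\|_p\lesssim nh^{d/2}\sqrt p+nh^dp+T\sqrt{nh^d}\,p^{3/2}+T^2p^2+T^3p.$$
This is the bound for independent data, with logarithms only in the last three terms. A bound through the Fourier norm gives $np$ for every $h$.

Discontinuous kernels are reached by replacing uniform approximation with bracketing.

**Proposition 1.** *Theorem 1 for $T$-separated arrays, and Corollary 1, remain true if (3) is replaced by the following condition. There are arrays $g,h$ such that*
$$|f_{\mathbf i}-g_{\mathbf i}|\le h_{\mathbf i}\le b,\qquad\sum_{\mathbf i}(\|g_{\mathbf i}\|_\pi+\|h_{\mathbf i}\|_\pi)\le be^L,$$
*and the $P$-integral of $h_{\mathbf i}$ in any one argument is at most $bn^{-m}$ for all values of the other arguments.*

For example, take Kendall's kernel $\operatorname{sign}(x_1-y_1)\operatorname{sign}(x_2-y_2)$ on $\mathbb R^2$, with continuous marginals. Cut each axis into $N\asymp n^2$ intervals of equal probability, and evaluate the kernel at the interval labels. The error is at most the indicator that $x$ and $y$ share an interval in some coordinate. That indicator has one-variable integrals at most $2/N$. Hence the canonical part $f$ satisfies the condition with $L=O(\log n)$, and
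$$\|V_n(f)-\mathbb EV_n(f)\|_p\le Cnp\qquad\text{for }2\le p\le n/(\log n)^4.$$

## 4 Proof of Theorem 1

Put $\ell:=\lceil\log_2n\rceil\le3\log n$. A *multiplier* is a function $a(\mathbf i)=a_1(i_1)\cdots a_m(i_m)$ with $a_k:[n]\to[-1,1]$. It is *supported in $K$* if every $a_k$ vanishes outside $K$. We write $af$ for the array $(a(\mathbf i)f_{\mathbf i})$, and $V(f;y)$ for (1) evaluated at $y\in\mathcal X^n$.

For any maps $c,c'$ from $[n]$ to $\mathbb Z$,
$$\big\|\mathbf 1\{c(i)=c'(j)\}\big\|_\pi\le1.\tag{7}$$
Indeed, this indicator equals $\mathbb E\,\varepsilon_{c(i)}\varepsilon_{c'(j)}$ for independent random signs $\varepsilon_k$.

The first lemma reduces the problem to sets of indices with gaps at every scale.

**Lemma 1.** *For every integer $T\ge1$, there is a family $\mathcal K$ of subsets of $[n]$ with the following properties.*

*(i) Each $K\in\mathcal K$ is the root of a binary tree of subsets, whose leaves are intervals of at most $T$ integers. Each internal node $v$ has a level $j\in\{0,\dots,\ell-1\}$ and satisfies $|v|\le2^{j+1}T$. It is the union of a left child and a right child whose distance exceeds*
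$$\Delta_j\ge2^{-m-6}\,T\,(2^{j/2}+2^j/\ell).\tag{8}$$
*Each point lies in at most two internal nodes of each level.*

*(ii) For every array $f$, $\|V(f)\|_p\le2\sup\|V(af)\|_p$, where the supremum is over $K\in\mathcal K$ and multipliers $a$ supported in $K$.*

*Proof.* For $0\le j<\ell$, let
$$N_j:=2^{m+4}\min(\lceil2^{j/2}\rceil,\ell),\qquad\Delta_j:=2^jT/N_j,\qquad c_j(i):=\lfloor i/\Delta_j\rfloor\bmod N_j.$$
Then (8) holds and $\sum_j1/N_j\le2^{-m-1}$. Choose independent uniform residues $U_j$ modulo $N_j$, and put
$$K:=\{i\in[n]:c_j(i)\ne U_j\text{ for all }j\}.$$
Thus at level $j$ we delete half-open real intervals, called gaps, of length $\Delta_j$ and period $2^jT$. Let $\mathcal K$ consist of the nonempty possible values of $K$.

Say that a gap separates $v\subset K$ if $v$ has points on both sides of it. Starting from $K$, split each node at a separating gap of the highest available level, and give the node that level. A node that no gap separates is a leaf. It is an interval lying between consecutive gaps of level $0$, so it has at most $T$ points.

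A node of level $j$ lies between consecutive gaps of level $j+1$, or else $j=\ell-1$. In both cases it lies in an interval of length less than $2^{j+1}T$, so at most two gaps of level $j$ separate it. Nested nodes are split at different gaps. This proves (i).

For (ii), let $D_j(\mathbf i)$ be the number of distinct values among $c_j(i_1),\dots,c_j(i_m)$. Then
$$q(\mathbf i):=\mathbb P(i_1,\dots,i_m\in K)=\prod_j\{1-D_j(\mathbf i)/N_j\}.$$
By inclusion–exclusion,
$$D_j(\mathbf i)=\sum_{\emptyset\ne E\subset[m]}(-1)^{|E|+1}\mathbf 1\{c_j(i_k),\ k\in E,\text{ are all equal}\}.$$
Hence $\|D_j\|_\pi\le2^m$ by (7). Expanding in geometric series gives
$$\|1/q\|_\pi\le\prod_j(1-2^m/N_j)^{-1}\le2.$$
The identity $1=\mathbb E[q(\mathbf i)^{-1}\prod_k\mathbf 1_K(i_k)]$ therefore writes the constant $1$ as a signed mixture, of mass at most $2$, of multipliers supported in members of $\mathcal K$. Minkowski's inequality gives (ii). ∎

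The second lemma expands the law of the data on $K$. For a node $v$, let $\mu_v$ be the law of $(X_i)_{i\in v}$. If $v$ is internal, with level $j$ and children $v',v''$, put
$$R_v:=\mu_v-\mu_{v'}\otimes\mu_{v''},\qquad\alpha_v:=\gamma_1e^{-\gamma_2\Delta_j}.$$
For a possibly empty family $\mathcal S$ of pairwise disjoint internal nodes, with union $B$, define
$$M_{\mathcal S}:=\bigotimes_{v\in\mathcal S}R_v\ \otimes\bigotimes_{\text{leaves }u,\ u\cap B=\emptyset}\mu_u.$$

**Lemma 2.** *We have $\mu_K=\sum_{\mathcal S}M_{\mathcal S}$. Each $R_v$ has total variation at most $2$, and at most $2\alpha_v$ in the $\beta$-mixing case. For real functions $e_i$ with $|e_i|\le1$,*
$$\Big|\int\prod_{i\in B}e_i(y_i)\,d\bigotimes_{v\in\mathcal S}R_v\Big|\le\prod_{v\in\mathcal S}4\alpha_v.\tag{9}$$

*Proof.* The identity follows by induction from $\mu_v=R_v+\mu_{v'}\otimes\mu_{v''}$. The variation bounds follow from the definitions of $R_v$ and $\beta$. The integral in (9) factorizes over $v$. Each factor is the covariance of two variables bounded by $1$ and separated in time by more than $\Delta_j$, so its modulus is at most $4\alpha_v$. ∎

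The third lemma is the main step. A *block model* is a random vector $Y\in\mathcal X^n$, together with a partition of $[n]$ into intervals of at most $T$ points, called blocks. We require that the restrictions of $Y$ to the blocks be independent. On each block, $Y$ either has the same law as $X$, in which case the block is *free*, or is deterministic, in which case it is *frozen*. Let $B(Y)$ be the union of the frozen blocks, and define the seminorm
$$Q(f):=\sup_{Y,a}\ e^{-|B(Y)|/(pT)}\,\|V(af;Y)\|_p,$$
where the supremum is over block models and multipliers.

**Lemma 3.** *Let $p$ be an even integer, and let $f$ be any array, canonical or not, that satisfies (3). If $T\ge C_0L\log n$, then*
$$\|V(f)\|_p\le C\{Q(f)+b\}.$$
*In the $\beta$-mixing case, this holds without (3) whenever $T\ge C_0\log n$.*

*Proof.* We have $|V(f)-V(g)|\le b$ and $Q(g)\le Q(f)+b$, so it suffices to treat $g$. By Lemma 1, it suffices to bound $\|V(ag)\|_p$ for a multiplier $a$ supported in some $K\in\mathcal K$.

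Fix $\mathcal S$ as in Lemma 2, with union $B$. For $z\in\mathbb C$, put
$$V_z(y):=\sum_{\mathbf i}z^{\#\{k:\,i_k\in B\}}a(\mathbf i)\,g_{\mathbf i}(y_{i_1},\dots,y_{i_m}),\qquad\Phi_{\mathcal S}(z):=\int V_z(y)^p\,M_{\mathcal S}(dy).$$
Then $\Phi_{\mathcal S}$ is a polynomial, and $\mathbb EV(ag)^p=\sum_{\mathcal S}\Phi_{\mathcal S}(1)$.

Fix the coordinates in $B$. The remaining factors of $M_{\mathcal S}$ then define a block model $Y$ with $B(Y)=B$, in which points outside $K$ are free singletons. Also $V_z=\sum_{E\subset[m]}z^{|E|}V(a^Eg;\cdot)$, where the multiplier $a^E$ restricts $i_k$ to $B$ for $k\in E$ and to the complement of $B$ for $k\notin E$. Consequently
$$\|V_z(Y)\|_p\le(1+|z|)^m\,e^{|B|/(pT)}\,Q(g).\tag{10}$$
Put $\Lambda:=e^{|B|/T}\{(1+e)^mQ(g)+b\}^p$.

On the circle $|z|=e$, the total variation bound and (10) give
$$|\Phi_{\mathcal S}(z)|\le2^{|\mathcal S|}\Lambda.$$

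On the circle $|z|=e^{-L}$, fix instead the coordinates outside $B$. The term $V_0$ does not depend on the coordinates in $B$. The other terms of $V_z$ have total $\pi$-norm at most $e^{-L}\sum_{\mathbf i}\|g_{\mathbf i}\|_\pi\le b$. Hence $V_z^p$, as a function of $(y_i)_{i\in B}$, is a complex mixture of product functions as in (9). The mass of this mixture can be taken arbitrarily close to $(|V_0|+b)^p$, or smaller. Apply (9), integrate over the remaining coordinates, and use (10) with $z=0$. This gives
$$|\Phi_{\mathcal S}(z)|\le\Lambda\prod_{v\in\mathcal S}4\alpha_v.$$

Let $\theta:=1/(L+1)$, so that $(e^{-L})^\theta e^{1-\theta}=1$. Hadamard's three-circles theorem yields
$$|\Phi_{\mathcal S}(1)|\le\{(1+e)^mQ(g)+b\}^p\prod_{v\in\mathcal S}4\alpha_v^\theta e^{|v|/T}.\tag{11}$$
For a node of level $j$, (8) and the choice of $C_0$ give
$$\theta\gamma_2\Delta_j\ge8\log n\,(2^{j/2}+2^j/\ell)\ge\log n+2^{j+1}.$$
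Since $|v|/T\le2^{j+1}$, we get $4\alpha_v^\theta e^{|v|/T}\le C/n$. There are fewer than $n$ internal nodes, so the products in (11) sum over $\mathcal S$ to at most $(1+C/n)^n\le e^C$. This proves the first claim.

In the $\beta$-mixing case, take $g=f$. The variation bound $2\alpha_v$ and (10) with $z=1$ give (11) directly, with $\theta=1$. ∎

The fourth lemma proves part 2 of Theorem 1. It is a strong mixing analogue of the weighted variance inequality that Viennet (1997) obtained under absolute regularity.

**Lemma 4.** *For each $r\in(1,\infty)$, there is $w\ge1$ with $\|w\|_{L_r(P)}\le Cr$ such that $\lambda=wP$ satisfies (4) for every interval $D$.*

*Proof.* Fix a finite sub-$\sigma$-field $\mathcal F$ of $\mathcal X$. On $\mathcal F$-measurable functions, consider $\Gamma_k(g,h):=\operatorname{Cov}\{g(X_0),h(X_k)\}$. This bilinear form is bounded by $4\alpha(k)\|g\|_\infty\|h\|_\infty$.

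Grothendieck's theorem (Pisier, 2012, Section 2) states that a bilinear form of norm $1$ on $\ell_\infty^N\times\ell_\infty^N$ has norm at most $2$ on $L_2(\nu)\times L_2(\nu')$ for some probability vectors $\nu,\nu'$. Apply it on the atoms of positive probability, and average $\nu$, $\nu'$ and $P$. We obtain a positive probability density $w_k$ with
$$|\Gamma_k(g,h)|\le24\alpha(k)\|g\|_{L_2(w_kP)}\|h\|_{L_2(w_kP)}.$$
The form also has norm at most $1$ on $L_2(P)\times L_2(P)$. By Stein–Weiss interpolation, its norm on $L_2(w_k^{1/r}P)\times L_2(w_k^{1/r}P)$ is at most $\{24\alpha(k)\}^{1/r}$.

Expanding the variance now gives (4) for $\mathcal F$-measurable functions, with the weight
$$w_{\mathcal F}:=1+2\sum_{k\ge1}\{24\alpha(k)w_k\}^{1/r}.$$
Its $L_r(P)$ norm is at most $1+2\sum_k\{24\alpha(k)\}^{1/r}\le Cr$. Let $w$ be a weak cluster point in $L_r(P)$ of the net $(w_{\mathcal F})$. Then (4) holds for simple functions, and hence for all bounded functions. ∎

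We use the following result for independent variables. It combines Theorem 6 of Adamczak (2006) with the decoupling inequality in Theorem 3.1.1 of de la Peña and Giné (1999). Let $\xi_1,\dots,\xi_N$ be independent. Let $G=(G_{\mathbf u})$ be an array of bounded canonical kernels of order $d$ that vanishes unless $u_1,\dots,u_d$ are distinct. Then, for $p\ge2$,
$$\Big\|\sum_{\mathbf u}G_{\mathbf u}(\xi_{u_1},\dots,\xi_{u_d})\Big\|_p\le C_d\sum_{I\subset[d]}\sum_{\mathcal J}p^{d-|I|+|\mathcal J|/2}\|G\|_{I,\mathcal J}.\tag{12}$$
Here the norms are those of Section 2 with $H$ replaced by $H':=\bigoplus_uL_2(\text{law of }\xi_u)$, and $\|G\|_{\emptyset,\emptyset}=\max_{\mathbf u}\|G_{\mathbf u}\|_\infty$.

*Proof of Theorem 1.* We may assume that $p$ is an even integer. The term $I=\emptyset$ in (5) is at least $b$. By Lemma 3, it therefore suffices to bound $Q(f)$. Fix a block model $Y$, with $B=B(Y)$, and a multiplier $a$.

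For a tuple $\mathbf i$, partition $[m]$ into three sets:

- $E_1$ contains the $k$ with $i_k\in B$;
- $E_2$ contains the $k$ for which $i_k$ shares a free block with some $i_l$, $l\neq k$;
- $E_3$ contains the remaining $k$.

Fix such a partition, and fix the indices $i_k$ for $k\in E_1\cup E_2$. A group of $r\ge2$ indices in one block can be chosen in at most $n\min(T,n)^{r-1}\le(nT)^{r/2}$ ways. Hence the number of choices of these indices is at most
$$C|B|^{|E_1|}(nT)^{|E_2|/2}.\tag{13}$$

Condition on the blocks that contain the indices from $E_2$. The remaining sum runs over indices in other free blocks, one index per block. It has the form (12) with $d=|E_3|$. The variables $\xi_u$ are the free blocks, and $G_{\mathbf u}$ is the sum of $a(\mathbf i)f_{\mathbf i}$ over $i_k\in u_k$, $k\in E_3$. We claim that
$$\|G\|_{I,\mathcal J}\le CT^{|E_3|-|I|}\|f\|_{I,\mathcal J}\qquad(I\subset E_3).\tag{14}$$

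To see this, fix the blocks and their values in the positions $E_3\setminus I$. The resulting array is a sum of at most $T^{|E_3|-|I|}$ arrays, in each of which all indices and arguments outside $I$ are fixed. This settles the case $I=\emptyset$. For nonempty $I$, define $\Pi:H\to H'$ by
$$\Pi\big((g_i)_i\big):=\Big(\sum_{i\in u}\Big\{g_i(y_i)-\int g_i\,dP\Big\}\Big)_u.$$
By (4), $\Pi$ is a contraction. Since $f$ is canonical, each of the arrays above equals $\Pi^{\otimes I}(\chi F)$. Here $F\in H^{\otimes I}$ is a section of $f$, and $\chi$ is the product of $a$ and the indicator that the blocks are allowed and distinct. By (7), $\|\chi\|_\pi\le C$.

Multiplying by $\chi$ increases the $\mathcal J$-norm by at most the factor $\|\chi\|_\pi$, because each factor of a multiplier can be absorbed into a test function $\varphi_D$. Applying $\Pi^{\otimes I}$ does not increase the $\mathcal J$-norm, because each $(\Pi^*)^{\otimes D}$ is a contraction. This proves (14).

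Combine (12)–(14) by Minkowski's inequality. With $r=m-|I|$, the coefficient of $p^{|\mathcal J|/2}\|f\|_{I,\mathcal J}$ is a bounded number of terms of the form
$$C|B|^{|E_1|}(nT)^{|E_2|/2}(pT)^{|E_3|-|I|}.$$
Since $|E_1|+|E_2|+|E_3|-|I|=r$ and $|E_2|\ne1$, each term is at most $C\{1+|B|/(pT)\}^m\tau_r$. The factor $e^{-|B|/(pT)}$ in the definition of $Q$ absorbs $\{1+|B|/(pT)\}^m$, and (5) follows.

If $f$ is $T$-separated, only $E_2=\emptyset$ contributes, which gives part 1. Part 2 is Lemma 4 with $r=2$. Part 3 follows from the last sentence of Lemma 3. ∎

## 5 Proofs of other results

As before, we may assume that $p$ is an even integer.

*Proof of Corollary 1.* Call $(i,j)$ *near* if $|\lceil i/T\rceil-\lceil j/T\rceil|\le1$, and *far* otherwise. By (7), the indicator of the far pairs has $\pi$-norm at most $4$. The far part of $f$ is $T$-separated and satisfies (3). By Theorem 1, its contribution, centered or not, has $L_p$ norm at most
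$$C\big(\sqrt p\|f\|_{\rm HS}+p\|f\|_{\rm op}+p^{3/2}T\|f\|_{\rm row}+p^2T^2b\big).$$

Let $Z_t$ be the centered sum of $f_{ij}(X_i,X_j)$ over the near pairs with $\min(\lceil i/T\rceil,\lceil j/T\rceil)=t$. It is a function of $\widetilde X_t:=(X_{(t-1)T+1},\dots,X_{(t+1)T})$. The stationary sequence $\widetilde X$ satisfies (2) with the same $\gamma_2$ and with $\gamma_1$ replaced by $\max(\gamma_1,1)e^{\gamma_2}$. The same holds for $\beta$ in the $\beta$-mixing case.

Suppose that $|Z_t|\le b'$ for all $t$. For kernels of order one, $\|\cdot\|_\pi=\|\cdot\|_\infty$, so Lemma 3 applies to $\sum_{t\le n}Z_t$ with $L=\log n$. In a block model, the frozen blocks contribute at most $|B|b'$. The free blocks contribute independent centered variables that are bounded by $Tb'$ and have total variance at most $v^2$. Bernstein's inequality gives
$$\Big\|\sum_tZ_t\Big\|_p\le C(\sqrt p\,v+pTb').\tag{15}$$
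Taking $b'=6T^2b$ proves the inequality.

For the bound on $v$, note that each pair in its definition lies within distance $T$ of at most $CT^2$ such pairs. For these, bound the covariance by the average of the two variances. Every other covariance is at most $4b^2\alpha(T)\le Cb^2n^{-4}$. ∎

*Proof of Corollary 2.* Take $f_{ij}(x,y)=A_{ij}xy$, $b=\|A\|_{\rm op}$, $L=2\log n$ and $T=\lceil C_0L\log n\rceil$. By Markov's inequality, it suffices to bound the centered $L_p$ norm by $C(\sqrt p\|A\|_{\rm HS}+pT^2b)$. Split the pairs into near and far ones as above.

For the near part, $|Z_t|\le6Tb$. With $\sigma_{ij}:=\mathbb EX_iX_j$,
$$\operatorname{Cov}(X_iX_j,X_kX_l)=\sigma_{ik}\sigma_{jl}+\sigma_{il}\sigma_{jk}+\operatorname{cum}(X_i,X_j,X_k,X_l).$$
Cutting at the largest gap between the indices bounds the cumulant by $Ce^{-\gamma_2D/3}$, where $D$ is their diameter. Hence $\sum_{k,l}|\operatorname{Cov}(X_iX_j,X_kX_l)|\le C$, and the Schur test gives $v\le C\|A\|_{\rm HS}$. Now (15) gives the required bound.

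For the far part, apply Lemma 3. We must bound $Y^\top\widetilde AY$ in a block model, where $\|\widetilde A\|_{\rm op}\le4b$, $\|\widetilde A\|_{\rm HS}\le\|A\|_{\rm HS}$, and $\widetilde A$ vanishes on the diagonal blocks. Write $Y=y+\xi$, with $y$ the frozen part and $\xi$ the free part. The blocks $\xi_u$ are independent and centered, with $\|\xi_u\|\le\sqrt T$ and covariance matrix at most $C$ times the identity. Thus $|y^\top\widetilde Ay|\le4|B|b$. By Hoeffding's inequality, the cross terms have $L_p$ norm at most $C\sqrt{pT|B|}\,b$. After multiplication by $e^{-|B|/(pT)}$, both bounds are at most $CpTb$.

By decoupling, it remains to bound $\langle\xi,w\rangle$, where $w:=\widetilde A\xi'$ and $\xi'$ is an independent copy of $\xi$. Put
$$\vartheta:=T^{3/2}b,\qquad F:=\Big\{\sum_u(\|w_u\|-\vartheta)_+^2\Big\}^{1/2}.$$
Split each block $w_u$ into a vector of length $\min(\|w_u\|,\vartheta)$ and a vector of length $(\|w_u\|-\vartheta)_+$. Conditionally on $\xi'$, apply Bernstein's inequality to the first parts and Hoeffding's inequality to the second parts. This gives
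$$\|\langle\xi,w\rangle\|_p\le C\big(\sqrt p\,\big\|\,\|w\|\,\big\|_p+p\sqrt T\vartheta+\sqrt{pT}\,\|F\|_p\big).\tag{16}$$

We use Talagrand's convex concentration inequality for independent bounded vectors (see Meckes, 2004). It gives $\|G\|_p\le\|G\|_2+C\kappa\sqrt{pT}$ for every convex $\kappa$-Lipschitz function $G$ of $\xi'$. Both $\|w\|$ and $F$ are convex and $4b$-Lipschitz, and $\mathbb E\|w\|^2\le C\|A\|_{\rm HS}^2$.

Let $\widetilde A_u$ consist of the rows of $\widetilde A$ in block $u$. The same inequality gives
$$\big\|\,\|w_u\|\,\big\|_4\le C\big(\|\widetilde A_u\|_{\rm HS}+\sqrt T\|\widetilde A_u\|_{\rm op}\big)\le C\sqrt T\min(\|\widetilde A_u\|_{\rm HS},b).$$
Therefore
$$\mathbb EF^2\le\vartheta^{-2}\sum_u\mathbb E\|w_u\|^4\le C\|A\|_{\rm HS}^2/T.$$
Substituting these bounds in (16) completes the proof. ∎

*Proof of Proposition 1.* The proof of Corollary 1 uses (3) only for the far part, so it suffices to treat a $T$-separated array. We may take $g$ and $h$ to be $T$-separated as well.

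Fix a block model $Y$ and tuples $\mathbf i^1,\dots,\mathbf i^{t}$ with $t<p$. Let $W$ be the union of $B=B(Y)$ and the blocks that these tuples meet, so that $|W|\le|B|+mpT$. A separated tuple that is not contained in $W$ has an index lying alone in a free block outside $W$. Integrating over that block gives
$$\mathbb E\{V(h;Y)\mid Y_i,\ i\in W\}\le b(|B|+mpT)^m+b.$$
Expand the $p$th power of $V(h;Y)$ and apply this bound $p$ times. The same quantity then bounds $\|V(h;Y)\|_p$.

It follows that $Q(h)$ and $Q(f-g)$ are at most $Cb(pT)^m$. Since $|V(f)|\le|V(g)|+V(h)$, Lemma 3 applied to $g$ and to $h$ gives
$$\|V(f)\|_p\le C\{Q(f)+b(pT)^m\}.$$
The bound on $Q(f)$ in Section 4 did not use (3), so the proof is complete. ∎

Theorem 2(a) requires a bound whose leading term has no logarithm even near the diagonal. We obtain it by counting.

**Lemma 5.** *Let $f$ be a canonical kernel with $\|f\|_\infty\le b$ and $\|f\|_\pi\le be^L$, where $L\ge1$. Then*
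$$\|V_n(f)\|_p\le Cb\,(\sqrt{npL}+pL\log n)^m.$$

*Proof.* Use Lemma 1 with $T=\lceil C_0L\rceil$, and fix $K$ and $a$. Expand $\mathbb EV(af)^p$ as a sum over the $mp$ indices in $K$ and over the families $\mathcal S$ of Lemma 2. For given $\mathcal S$, the nodes of $\mathcal S$ and the leaves outside $B$ partition $K$ into cells. Let $k_u$ be the number of indices in the cell $u$, counted with multiplicity.

A term vanishes if $k_u=1$ for a leaf $u$ outside $B$, because $f$ is canonical. It also vanishes if $k_v\le1$ for some $v\in\mathcal S$, because both marginals of $R_v$ are zero.

Every term is at most $b^p2^{|\mathcal S|}$ in modulus. At most $\sum_{v\in\mathcal S}k_v$ of its $p$ kernel factors involve $B$. Expanding these in product functions and using (9) gives the second bound $b^p\prod_{v\in\mathcal S}4\alpha_ve^{Lk_v}$. The geometric mean of the two bounds, with weight $1/L$ on the second, is at most
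$$b^p\prod_{v\in\mathcal S}4\alpha_v^{1/L}e^{k_v}.$$

The number of index sequences with given counts is $(mp)!\prod_u|u|^{k_u}/k_u!$. Put $\phi(t):=e^t-1-t\le t^2e^t/2$. For every $z>0$, we obtain
$$\mathbb EV(af)^p\le b^p\,(mp)!\,z^{-mp}\exp\Big\{\sum_{\text{leaves }u}\phi(z|u|)+\sum_{\text{internal }v}4\alpha_v^{1/L}\phi(ez|v|)\Big\}.$$

Let $z\le1/(T\ell)$. The first sum is then at most $2nTz^2$. For $v$ of level $j$, we have $ez|v|\le2e\,2^j/\ell$, while (8) gives $\gamma_2\Delta_j/L\ge16(2^{j/2}+2^j/\ell)$. The summand for $v$ is therefore at most $C\exp(-2^{j/2})z^2|v|^2$. By Lemma 1(i), the sum of $|v|^2$ over the nodes of level $j$ is at most $2^{j+2}nT$. Thus the whole exponent is at most $CnTz^2$.

Choosing $z=\min\{\sqrt{p/(nT)},\,1/(T\ell)\}$ proves the lemma. ∎

*Proof of Theorem 2(a).* Constants here may also depend on $d$ and $s$. Let $g_j$ be a step function on a grid of mesh $\exp(-2^j)$ that takes a value of $f$ on each cell meeting $\mathcal X^m$. Then
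$$\|f-g_j\|_\infty\le C2^{-sj},\qquad\|g_j\|_\pi\le\exp(C2^j).$$
With $g_{-1}:=0$, we have $f=\sum_{j\ge0}(g_j-g_{j-1})^\circ$, and the series converges uniformly. Lemma 5 applies to the $j$th term with $b=C2^{-sj}$ and $L=C2^j$. So does the trivial bound $bn^m$. Hence
$$\|V_n(f)\|_p\le C\sum_{j\ge0}2^{-sj}\big\{(2^jnp)^{m/2}+\min(2^jp\log n,\,n)^m\big\}.$$
The first terms sum to at most $C(np)^{m/2}$, because $s>m/2$. The second terms sum to at most $C(p\log n)^m$ if $s>m$, and to at most $Cn^m(p\log n/n)^s$ if $s<m$. ∎

For part (b), we construct a dependence that product functions hardly detect but a kernel does. Fix a prime $q>m$, and let $\mathbb F$ be the field with $q$ elements.

Given $M\ge1$, let $u_t$, $t\in\mathbb Z$, be independent and uniform on $\mathbb F^{7M}$. Given all the $u_t$, draw the vectors $v_t$ independently, as follows. If $u_{t-M},\dots,u_{t-1}$ are linearly independent, $v_t$ is uniform on
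$$\{v\in\mathbb F^{7M}:\ \langle u_r,v\rangle=1\text{ for }t-M\le r<t\}.$$
Otherwise $v_t$ is uniform on $\mathbb F^{7M}$. The sequence $Z_t:=(u_t,v_t)$ is stationary.

**Lemma 6.** *The sequence $Z$ satisfies $\alpha(k)\le12q^{-M}\mathbf 1\{k\le M\}$. There is a symmetric canonical kernel $\chi$ with $|\chi|\le1$ such that, for all large $M$,*
$$\mathbb P\{V_M(\chi)\ge M^m/(4m)\}\ge1/(4m).$$

*Proof.* The sequence is $M$-dependent, so for the first claim it suffices to bound $\alpha(1)$. Put $u^-:=(u_{1-M},\dots,u_0)$, $u^+:=(u_t)_{t\ge1}$ and $v:=(v_1,\dots,v_M)$. Given $u^-$, the past and the future are independent. The future is generated from $(u^+,v)$ and independent noise. It therefore suffices to bound the covariance of $F(u^-)$ and $G(u^+,v)$, for $0\le F,G\le1$.

Let $\mathcal E$ be the event that $u_{1-M},\dots,u_{M-1}$ are linearly independent. Let $\mathcal E^+\supset\mathcal E$ be the same event for $u_1,\dots,u_{M-1}$. Then $\mathbb P(\mathcal E^c)\le q^{-M}$.

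Given $u^+$ in $\mathcal E^+$, let $\tilde v_1,\dots,\tilde v_M$ be independent of each other and of $u^-$, with $\tilde v_t$ uniform on $\{v:\langle u_r,v\rangle=1\text{ for }1\le r<t\}$. This affine space has dimension at least $6M$. On $\mathcal E$, the conditional law of $v$ has the following density with respect to that of $\tilde v$:
$$D:=\prod_{(r,t)}q\,\mathbf 1\{\langle u_r,\tilde v_t\rangle=1\}=\sum_{c}\omega^{\sum_{(r,t)}c_{rt}(\langle u_r,\tilde v_t\rangle-1)}.$$
Here $\omega=e^{2\pi i/q}$, the pairs $(r,t)$ satisfy $1\le t\le M$ and $t-M\le r\le0$, and $c$ ranges over the $M\times M$ matrices over $\mathbb F$ supported on these pairs.

Put $\widetilde G:=G(u^+,\tilde v)\mathbf 1_{\mathcal E^+}$. We bound the contribution of a matrix $c$ of rank $k\ge1$ to $\mathbb E(F\widetilde GD)$ by the argument of Lindsey's lemma (see Chor and Goldreich, 1988). Fix $u^+$, apply the Cauchy–Schwarz inequality in $u^-$, and let $\tilde v'$ be an independent copy of $\tilde v$. The squared modulus of the contribution is at most
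$$\mathbb P\Big\{\sum_tc_{rt}(\tilde v_t-\tilde v_t')=0\text{ for all }r\Big\}\le q^{-6Mk}.$$
The inequality holds because these equations determine $k$ of the independent differences from the others. There are at most $q^{2Mk}$ matrices of rank $k$. Consequently
$$|\mathbb E(F\widetilde GD)-\mathbb EF\,\mathbb E\widetilde G|\le\sum_{k\ge1}q^{-Mk}\le2q^{-M}.$$

Taking $F=G=1$ and using $\mathbb E(D\mathbf 1_{\mathcal E})=\mathbb P(\mathcal E)$ gives $\mathbb E(D\mathbf 1_{\mathcal E^+\setminus\mathcal E})\le3q^{-M}$. Since $\mathbb E(FG\mathbf 1_{\mathcal E})=\mathbb E(F\widetilde GD\mathbf 1_{\mathcal E})$, it follows that
$$|\mathbb E(FG)-\mathbb EF\,\mathbb E\widetilde G|\le6q^{-M}.$$
Using this once more with $F=1$ gives $|\operatorname{Cov}(F,G)|\le12q^{-M}$.

For the kernel, let $\psi$ be a multiplicative character of $\mathbb F$ of order $q-1$, with $\psi(0):=0$. Then $\psi^r$ is nontrivial for $1\le r\le m-1$. Define
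$$\chi_0\big((u_1,v_1),\dots,(u_m,v_m)\big):=\prod_{k=2}^m\psi(\langle u_1,v_k\rangle).$$
The vectors $u_0$ and $v_0$ are independent, and the law of each is invariant under nonzero scalar multiplication. Hence $\chi_0$ is canonical. Let $\chi$ be the symmetrization of its real part.

Consider $\chi_0(Z_{i_1},\dots,Z_{i_m})$ with all indices in $[M]$. On $\mathcal E$, each factor with $i_k>i_1$ equals $1$. Suppose that there are $r\ge1$ other factors. They involve only $u_{i_1}$ and vectors $v_t$ with $t\le i_1$, which are independent of $u_{i_1}$. Rescaling $u_{i_1}$ by a nonzero scalar multiplies their product by $\psi^r$ of that scalar, so the product has mean zero. Therefore
$$\mathbb EV_M(\chi)=\sum_{i=1}^M(M-i)^{m-1}+O(M^mq^{-M})=\{1/m+o(1)\}M^m.$$
Since $|V_M(\chi)|\le M^m$, the probability bound follows. ∎

With $n=M$, the kernel $\chi$ has complexity $L\le CM$. For $T\le n$, $p=2$ and $\lambda$ as in Lemma 4, the right side of (5) is at most $C(nT)^{m/2}$. So (5) can hold in this example only if $T\ge cL$, as claimed in Section 2.

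*Proof of Theorem 2(b).* Take independent sequences $Z^{(j)}$, with kernels $\chi_j$, from Lemma 6. Their parameters $M_j$ will satisfy $M_{j+1}\ge2M_j$. Strong mixing coefficients are subadditive over independent sequences (Bradley, 2005, Theorem 5.1). Since $q\ge3$, the joint sequence satisfies
$$\alpha(k)\le12\sum_{j:\,M_j\ge k}q^{-M_j}\le24e^{-k}.$$

List the coordinates of $Z_t^{(1)},Z_t^{(2)},\dots$ as digits $d_1,d_2,\dots\in\{0,\dots,q-1\}$, and put $X_t:=\sum_l2d_l(2q)^{-l}$. This identifies the state space with a compact set $\mathcal X\subset[0,1]$. Define the symmetric canonical kernel
$$f:=\sum_jM_j^{-s}\chi_j.$$
Let $x\ne x'$ be points of $\mathcal X^m$, and let $j$ be the first group of digits in which they differ. That group ends by digit $28M_j$. Hence $\|x-x'\|\ge(2q)^{-28M_j}$, while $|f(x)-f(x')|$ is at most a constant times $M_j^{-s}$. Thus a positive multiple of $f$ satisfies (6).

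By Lemma 5, $\|V_n(\chi_l)\|_2\le K_ln^{m/2}$ for all $n$, where $K_l$ depends only on $m$, $q$ and $M_l$. Since $s<m/2$, we can choose the $M_j$ recursively so large that
$$\sum_{l<j}K_lM_l^{-s}\le j^{-1}M_j^{m/2-s},\qquad M_j^{-s}\le2^{-j}M_{j-1}^{-m}.$$
At $n=M_j$, the terms with $l<j$ contribute at most $n^{m-s}/j$ to $V_n(f)$ in $L_2$. The terms with $l>j$ contribute at most $1$ in absolute value. Lemma 6 therefore gives
$$\liminf_{j\to\infty}\ \mathbb P\big\{V_{M_j}(f)\ge M_j^{m-s}/(8m)\big\}\ge1/(4m).$$
As $m-s>m/2$, the sequence $n^{-m/2}V_n(f)$ is not tight. ∎
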